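\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbf{\Lambda}}
\newcommand{\Lbf}{\mathbf{L}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SU}{SU}
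\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of Nielsen realization for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farb and Looijenga determined which finite groups of mapping classes of the K3 manifold come from isometries of a Ricci-flat metric, and which come from complex automorphisms. We give a short proof of their theorem that assumes neither the global Torelli theorem nor the surjectivity of the period map. Its main step is that three applications of Yau's theorem trivialize the period map of Ricci-flat metrics near any point. We also give a one-page proof of their obstruction for smooth involutions, in which the parity of one Dirac index replaces the resolution of the orbit space and the lattice theory attached to it.
\end{abstract}

\tableofcontents

\section{Introduction}

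Let $M$ be the smooth $4$-manifold underlying a complex K3 surface, and let $\Mod(M):=\pi_0(\Diff(M))$. The \emph{Nielsen realization problem} is to decide which finite subgroups of $\Mod(M)$ lift to $\Diff(M)$. In its \emph{metric} version the lift must preserve a Ricci-flat metric, and in its \emph{complex} version a complex structure. Farb and Looijenga \cite{FL} solved these two versions in terms of a lattice attached to the group, and showed that the same lattice obstructs smooth involutions. In this paper we give simpler proofs of both results.

\subsection{The lattice attached to a finite group}

We write $\LL$ for $H_2(M;\Zb)\cong H^2(M;\Zb)$, an even unimodular lattice of signature $(3,19)$. A \emph{root} is a vector $v\in\LL$ with $v\cdot v=-2$. The positive-definite $3$-planes in $\LL_\Rb$ form a contractible space, so they can be oriented coherently. Let $\Orth^+(\LL)$ be the group of isometries of $\LL$ that respect such an orientation; it does not contain $-1$. By Donaldson \cite{Do}, $\Mod(M)$ acts on $\LL$ through $\Orth^+(\LL)$.

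A finite group $G\subset\Orth^+(\LL)$ preserves some positive $3$-plane $P$: diagonalize the intersection form with respect to a $G$-invariant Euclidean inner product, and add up the positive eigenspaces.

\begin{definition}[{\bf The Farb--Looijenga lattice}]
Let $\Ibf_G\subset\LL_\Rb$ be the sum of the isotypic components that meet $P$ nontrivially, and put $\Lbf_G:=\Ibf_G^\perp\cap\LL$. For a finite subgroup of $\Mod(M)$ we use its image in $\Orth^+(\LL)$.
\end{definition}

The lattice $\Lbf_G$ lies in $P^\perp$ and so is negative definite. It does not depend on $P$, as the proof of Lemma~\ref{lem:planes} will show.

\subsection{Realization by isometries and by automorphisms}

Let $\Rc$ be the space of unit volume Ricci-flat metrics on $M$, with the $C^\infty$ topology. The \emph{Teichm\"uller space} $\Teich(M)$ is the quotient of $\Rc$ by the identity component $\Diff_0(M)$ of $\Diff(M)$. The main theorem of \cite{FL}, Theorem~1.2 there, is the following.

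\begin{theorem}[{\bf Metric and complex realization}]\label{thm:main}
Let $G\subset\Orth^+(\LL)$ be a finite group.
\begin{enumerate}
\item There is a Ricci-flat metric on $M$ to whose isometry group $G$ lifts if and only if $\Lbf_G$ has no roots.
\item There is a complex structure on $M$ with a Ricci-flat K\"ahler metric, and a lift of $G$ preserving both, if and only if $\Lbf_G$ has no roots and $\Lbf_G^\perp$ contains a nonzero $G$-fixed vector. One can then arrange that the surface is projective and the action algebraic.
\end{enumerate}
A finite group $G\subset\Mod(M)$ has a lift as in (1), resp.\ (2), if and only if it satisfies the condition in (1), resp.\ (2), and preserves a connected component of $\Teich(M)$.
\end{theorem}

\subsection{Realization of involutions}

For groups of order two, a root in $\Lbf_G$ rules out even a smooth lift.

\begin{theorem}[{\bf Smooth realization in order two}]\label{thm:inv}
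Let $G$ be a subgroup of order $2$ of $\Orth^+(\LL)$ or of $\Mod(M)$. If $G$ lifts to $\Diff(M)$, then $\Lbf_G$ has no roots. Conversely, suppose that $\Lbf_G$ has no roots and, in case $G\subset\Mod(M)$, that $G$ preserves a component of $\Teich(M)$. Then $G$ has a lift that preserves a Ricci-flat K\"ahler structure.
\end{theorem}

\begin{remark}
This is Theorem~1.8 of \cite{FL}, in the form that its proof establishes. The statement there omits the condition on components, but the lift is obtained from Theorem~\ref{thm:main}, which requires it. We do not remove this condition. Doing so would show, by Proposition~\ref{prop:fixed}, that no mapping class of order $2$ acts trivially on $\LL$, and to our knowledge this is open. Note also that the last sentence of the theorem concerns a suitable lift, since some smooth involutions of $M$ preserve no Ricci-flat metric \cite{Ba}.
\end{remark}

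\subsection{Remarks on the proofs}

\para{Methods}
As in \cite{FL}, we prove Theorem~\ref{thm:main} by finding a fixed point in $\Teich(M)$ over a generic invariant $3$-plane. The argument of \cite{FL} starts from the global Torelli theorem in its complex and metric forms, the surjectivity of the period map, and the description of the components of $\Teich(M)$ and their stabilizers. We assume none of these. The work is done by one operation on Ricci-flat metrics: keep a parallel complex structure and change the K\"ahler class. Performing it three times shows that the period map is a covering (Proposition~\ref{prop:cover}), and this settles the case $G\subset\Mod(M)$. For $G\subset\Orth^+(\LL)$ we only add that the covering involutions of double planes generate $\Orth^+(\LL)$. The results we quote are listed as (F1)--(F6) in Section~\ref{sec:metric}.

The proof of Theorem~\ref{thm:inv} in \cite[\S\S3, 4.2--4.5]{FL} identifies $\Lbf_G$. It uses Smith theory, a spin resolution of $M/G$, Freedman's classification, the Nikulin lattice and Nikulin's uniqueness theorem for lattices. We use none of these either. Once the fixed set is known to be finite, an anti-invariant root would give a quaternionic-linear Dirac operator of complex index $1$, which is impossible.

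\para{Relation to other work}
Propositions~\ref{prop:cover} and~\ref{prop:lift} are known statements \cite{Lo1,Bo,Ma,FL}. Moving a period point by alternating Yau's theorem with a change of parallel complex structure goes back to the surjectivity proofs of Todorov, Looijenga and Siu (see \cite{Lo1,Hu1}). Buchdahl \cite{Bu2} used the numerical criterion (F3) to shorten the proofs of the classical theorems on K3 surfaces. The idea of showing directly that a period map is a covering is Verbitsky's \cite{Ve}; the accounts of Huybrechts \cite{Hu1} and Looijenga \cite{Lo2} are the closest to ours. Those proofs treat complex structures and pass to a Hausdorff quotient. Ours is a variant for metrics, where no such quotient and no choice of generic twistor lines is needed.

The eight fixed points of Proposition~\ref{prop:fixed} are due to Bryan \cite{Br}. Our use of the adjunction inequality follows \cite{BK,FL}, and we prove directly the facts about fixed surfaces that \cite{FL} takes from \cite{AB,Ed}. Antilinear lifts of an involution to spinors appear in \cite{Ka,KMT,BH}. The parity argument of Proposition~\ref{prop:parity} is modeled on the index-theoretic proof of Rokhlin's theorem. A related parity observation is made in \cite[proof of Lemma~5.1]{CK}. The recent preprint \cite{Ba} also studies how cyclic groups of diffeomorphisms act on $\LL$, and may overlap with Section~\ref{sec:inv}.

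\section{Metric and complex realization}\label{sec:metric}

In this section we prove Theorem~\ref{thm:main}.

\para{Notation and quoted results}
The \emph{period} of $s\in\Rc$ is the positive $3$-plane $P_s\subset\LL_\Rb$ of classes of self-dual harmonic forms. We denote by $U$ the set of positive $3$-planes that are perpendicular to no root. Besides Riemann--Roch, the Lefschetz formulas and the theorems of Kodaira and Chow, we use the following.

\begin{enumerate}
\item[(F1)] (Hitchin \cite{Hi}) Every $s\in\Rc$ is hyperk\"ahler. Thus for $0\ne\kappa\in P_s$ there is a unique complex structure $J(s,\kappa)$ for which $s$ is K\"ahler with class a positive multiple of $\kappa$, and these are all the complex structures for which $s$ is K\"ahler. The surface $(M,J(s,\kappa))$ is a K3 surface, and $H^{2,0}\oplus H^{0,2}$ is the complexification of $P_s\cap\kappa^\perp$.
\item[(F2)] (Calabi, Yau \cite{Ya}) Each K\"ahler class on a K3 surface contains exactly one Ricci-flat K\"ahler form.
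\item[(F3)] (Buchdahl \cite{Bu1}, Lamari \cite{La}; in this form \cite[Theorem~0.1]{DP}) The K\"ahler cone of a compact K\"ahler surface is a connected component of the set of real $(1,1)$-classes $\kappa$ with $\kappa\cdot\kappa>0$ and $\kappa\cdot C>0$ for every irreducible curve $C$.
\item[(F4)] (Local Torelli \cite[Ch.~6]{Hu2}, with Kuranishi's theorem \cite{Ku}) If $(M,J)$ is a K3 surface, then any complex structure sufficiently $C^\infty$-close to $J$ and with the same line $H^{2,0}\subset\LL_\Cb$ lies in the $\Diff_0(M)$-orbit of $J$.
\end{enumerate}
Two more facts are needed only when $G\subset\Orth^+(\LL)$.
\begin{enumerate}
\item[(F5)] (\cite{SD}, \cite[Ch.~2]{Hu2}) If the Picard group of a K3 surface is generated by an ample class $h$ with $h\cdot h=2$, then $|h|$ presents the surface as a branched double cover of $\Pb^2$.
\item[(F6)] (Kneser \cite[Satz~4]{Kn}; see \cite[Theorem~1.1 and Corollary~1.2]{GHS}, applied to $\LL(-1)$) The reflections $r_h$ in the vectors $h\in\LL$ with $h\cdot h=2$ generate the subgroup of $\Orth(\LL)$ that preserves the orientation of the negative-definite $19$-planes. As $19$ is odd, they generate $\Orth(\LL)$ together with $-1$.
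\end{enumerate}

\subsection{Positive $3$-planes}

\begin{lemma}[{\bf Avoiding the roots}]\label{lem:planes}
The set $U$ is open, connected and simply connected. A finite group $G\subset\Orth^+(\LL)$ fixes a point of $U$ if and only if $\Lbf_G$ has no roots.
\end{lemma}

\begin{proof}
Fix a positive $3$-plane $P$, put $N=P^\perp$, and give both the norm $|x|=|x\cdot x|^{1/2}$. The positive $3$-planes are the graphs of the maps $A\in\Hom(P,N)$ of operator norm $\|A\|<1$. A vector $v=p+n$, with $p\in P$ and $n\in N$, is perpendicular to the graph of $A$ if and only if
\begin{equation}\label{eq:wall}
p\cdot x+n\cdot Ax=0\quad\text{for all }x\in P.
\end{equation}
If $v$ is a root then $n\ne0$, so \eqref{eq:wall} defines an affine subspace of codimension $3$. If this subspace contains an $A$ with $\|A\|\le c<1$, then taking $x=p$ gives $|p|\le c|n|$, and so $2=|n|^2-|p|^2\ge(1-c^2)|n|^2$. For given $c$ this leaves finitely many roots. Hence $U$ is the complement of a locally finite union of codimension $3$ affine subspaces in a convex open set. The first assertion follows by general position.

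Now take $P$ to be $G$-invariant. The invariant positive $3$-planes form the open unit ball of $\Hom_G(P,N)$. Together they span $P+\sum_A A(P)=\Ibf_G$, which is therefore independent of $P$. So a root in $\Lbf_G$ is perpendicular to all of them. For any other root, \eqref{eq:wall} defines a proper, possibly empty, affine subspace of $\Hom_G(P,N)$, and countably many of these cannot cover the ball.
\end{proof}

\subsection{The period map}

The next lemma is standard (cf.\ \cite[Ch.~15]{Hu2}).

\begin{lemma}\label{lem:faithful}
For $s\in\Rc$ we have $P_s\in U$, and the isometry group of $s$ acts faithfully on $\LL$.
\end{lemma}

\begin{proof}
Give $M$ a complex structure $J(s,\kappa)$. A root $v\perp P_s$ would be the class of a holomorphic line bundle. By Riemann--Roch one of $\pm v$ would be effective, contradicting $\kappa\cdot v=0$.

An isometry $f$ that is trivial on $\LL$ fixes all harmonic forms, so it is holomorphic and preserves the holomorphic $2$-form. Suppose $f\ne1$. Its derivative at a fixed point $x$ is then a nontrivial element of $\SU(2)$, with eigenvalues $\lambda_x,\bar\lambda_x\ne1$. The Lefschetz formula gives $24$ fixed points, and the holomorphic Lefschetz formula gives $2=\sum_x|1-\lambda_x|^{-2}\ge24/4$, which is false.
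\end{proof}

\begin{proposition}[{\bf The period map is a covering}]\label{prop:cover}
The map $[s]\mapsto P_s$ takes each component of $\Teich(M)$ homeomorphically onto $U$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:planes} it is enough to show that $\Teich(M)\to U$ is locally trivial with discrete fibers. Write $\Rc(P)$ for the set of $s\in\Rc$ with period $P$.

\medskip\noindent
\emph{Step 1: Let $\Pi$ be a positive $2$-plane, and let $(\kappa_t)_{0\le t\le1}$ be a path in $\Pi^\perp$ such that $P_t:=\Pi+\Rb\kappa_t$ lies in $U$ for all $t$. Then there is a natural bijection $\Rc(P_0)\to\Rc(P_1)$.}

\medskip
Let $s\in\Rc(P_0)$ and $J=J(s,\kappa_0)$. The real $(1,1)$-classes of $J$ make up $\Pi^\perp$. An irreducible curve $C$ has a nonzero class in $\Pi^\perp$, and $C\cdot C\ge-2$ by the genus formula. Every nonzero vector of $\LL\cap P_t^\perp$ has square at most $-4$, since $P_t\in U$. Hence $\kappa_t\cdot C$ never vanishes, and so stays positive. By (F3) the class $\kappa_1$ is K\"ahler. By (F2) there is a unique $s'\in\Rc$ that is K\"ahler for $J$ with class a positive multiple of $\kappa_1$. It has period $P_1$, and $J(s',\kappa_1)=J$. By uniqueness, the map $s\mapsto s'$ commutes with $\Diff_0(M)$, and the reversed path gives its inverse.

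Moreover, $s'$ depends continuously on $(s,\kappa_0,\kappa_1)$. Up to scale its K\"ahler form is $\alpha+i\partial\bar\partial\varphi$, where $\alpha$ is the $s$-harmonic representative of $\kappa_1$ and
\[
(\alpha+i\partial\bar\partial\varphi)^2=(\kappa_1\cdot\kappa_1)\vol_s .
\]
The data $\alpha$, $J$ and $\vol_s$ vary continuously. The linearization in $\varphi$ is a multiple of the Laplacian of $s'$, an isomorphism from functions modulo constants to $4$-forms of integral zero in each H\"older class. So continuity follows from the implicit function theorem and uniqueness.

\medskip\noindent
\emph{Step 2: Local triviality.}

\medskip
Let $P\in U$ have basis $e_1,e_2,e_3$. Choose an open ball $B\subset P^\perp$ about $0$ so small that
\[
P(n_1,n_2,n_3):=\langle e_1+n_1,\ e_2+n_2,\ e_3+n_3\rangle
\]
lies in $U$ for all $n_i\in B$. These planes form an open neighborhood $V\cong B^3$ of $P$. Join $P$ to a point of $V$ by the three straight segments
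\[
P(0,0,0)\longrightarrow P(n_1,0,0)\longrightarrow P(n_1,n_2,0)\longrightarrow P(n_1,n_2,n_3).
\]
Along each segment two basis vectors are constant and span a plane $\Pi$, and the third projects to a path $\kappa_t$ in $\Pi^\perp$. Applying Step~1 three times gives a $\Diff_0(M)$-equivariant bijection
\[
\Rc(P)\times V\longrightarrow\{s\in\Rc : P_s\in V\}
\]
over $V$. It is continuous, and so is its inverse, which is given by the reversed segments. Hence the part of $\Teich(M)$ over $V$ is $(\Rc(P)/\Diff_0(M))\times V$.

\medskip\noindent
\emph{Step 3: The $\Diff_0(M)$-orbits in $\Rc(P)$ are open.}

\medskip
Fix $0\ne\kappa\in P$. If $s'\in\Rc(P)$ is close to $s\in\Rc(P)$, then $J(s',\kappa)$ is close to $J(s,\kappa)$. For both, $H^{2,0}$ is one of the two isotropic lines in $(P\cap\kappa^\perp)\otimes\Cb$, and by continuity it is the same one. By (F4) some element of $\Diff_0(M)$ takes $J(s,\kappa)$ to $J(s',\kappa)$. It fixes $\kappa$, so by (F2) it takes $s$ to $s'$.
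\end{proof}

\subsection{Completing the proof}

\begin{proposition}[{\bf Lifting to isometries}]\label{prop:lift}
Let $T$ be a component of $\Teich(M)$ and let $[s]\in T$.
\begin{enumerate}
\item A mapping class that preserves $T$ and $P_s$ contains exactly one isometry of $s$.
\item An element of $\Orth^+(\LL)$ that preserves $P_s$ is induced by exactly one isometry of $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Uniqueness is Lemma~\ref{lem:faithful}. A mapping class as in (1) fixes $[s]$ by Proposition~\ref{prop:cover}, so it has a representative that fixes $s$. For (2) it now suffices to show that every $g\in\Orth^+(\LL)$ is induced by a mapping class preserving $T$.

Let $h\in\LL$ have $h\cdot h=2$. The space $h^\perp$ has signature $(2,19)$. Choose in it a positive $2$-plane $\Pi$ containing a vector that avoids the countably many hyperplanes $v^\perp$ with $v\in\LL\smallsetminus\Zb h$. Then $\LL\cap\Pi^\perp=\Zb h$. So $\Pi+\Rb h$ lies in $U$, and is the period of some $[s_h]\in T$. The Picard group of $(M,J(s_h,h))$ is $\Zb h$, and $h$ is K\"ahler, hence ample. By (F5) this surface is a double cover of $\Pb^2$. The invariant classes of the covering involution are the multiples of $h$, so the involution acts on $\LL$ as $-r_h$. By (F2) it fixes $s_h$, and therefore it preserves $T$.

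By (F6), one of $\pm g$ is a product of elements $-r_h$. Each $-r_h$ lies in $\Orth^+(\LL)$, having determinant $1$ on $\Pi+\Rb h$, whereas $-g$ does not. So the product is $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat subgroups of $\Orth^+(\LL)$ and of $\Mod(M)$ together.

Suppose that $G$ lifts to the isometries of a Ricci-flat metric $s$, scaled to have unit volume. Then $G$ fixes $P_s\in U$, so $\Lbf_G$ has no roots by Lemma~\ref{lem:planes}. The lift preserves the component of $[s]$. If it also preserves a complex structure for which $s$ is K\"ahler, then it fixes the K\"ahler class, which lies in $P_s\subset\Lbf_G^\perp$.

Conversely, suppose that $\Lbf_G$ has no roots, so that $G$ fixes some $P\in U$. The space $\Teich(M)$ is nonempty by (F2). Choose a component $T$, and if $G\subset\Mod(M)$ take one that $G$ preserves. By Proposition~\ref{prop:cover} some $[s]\in T$ has period $P$. Proposition~\ref{prop:lift} lifts each element of $G$ to an isometry of $s$, and by uniqueness this lift is a homomorphism.

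Suppose in addition that $\Lbf_G^\perp$ contains a nonzero fixed vector. Then so does $P$. Otherwise $\LL^G$ would be perpendicular to $\Ibf_G$, and all fixed vectors would lie in the definite space $\Lbf_G\otimes\Rb$, which meets $\Lbf_G^\perp$ only in $0$. So $P=\Pi\oplus\Rb\kappa$ with $\Pi$ invariant and $\kappa$ fixed. Rational vectors are dense in $\LL_\Rb^G$ and $U$ is open. After moving $\kappa$ slightly in $\LL_\Rb^G$, and $P=\Pi+\Rb\kappa$ with it, we may therefore assume that $\kappa$ is rational. The lift constructed above fixes $s$ and $\kappa$, hence $J(s,\kappa)$. This complex structure has the rational K\"ahler class $\kappa$, so it is projective by Kodaira's theorem, and the action is algebraic by Chow's theorem.
\end{proof}

\section{Smooth involutions}\label{sec:inv}

In this section we prove Theorem~\ref{thm:inv}. In the two propositions below, $f\in\Diff(M)$ has order $2$ and \emph{fixes a positive $3$-plane $P$ pointwise}. Its fixed set $F$ is a finite union of points and closed connected surfaces. Choose an $f$-invariant Riemannian metric. As the spin structure of $M$ is unique, $f$ lifts to an automorphism $\hat f$ of the principal $\Spin(4)$-bundle, and $\hat f^2$ is a constant $\pm1$.

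\subsection{The fixed set}

We use the adjunction inequality of Kronheimer and Mrowka \cite[Theorem~1.1]{KM}: a closed, connected, oriented surface $C$ smoothly embedded in $M$ satisfies $\chi(C)+C\cdot C\le0$, unless it is a null-homologous sphere.

\begin{proposition}[{\bf Eight fixed points}]\label{prop:fixed}
The set $F$ consists of eight points, $\hat f^2=1$, and the $(-1)$-eigenspace of $f$ in $\LL_\Rb$ has dimension $8$.
\end{proposition}

\begin{proof}
At an isolated fixed point, $\hat f$ is the Clifford product $\pm e_1e_2e_3e_4$ of an orthonormal basis, which has square $1$. At a point of a fixed surface, $\hat f=e_1e_2$ for a suitably ordered orthonormal basis of the normal plane. This element has square $-1$, and it orients the normal plane. So $F$ consists either of points only or of orientable surfaces only.

Let $t$ be the trace of $f$ on $P^\perp$. The Lefschetz formula and the $G$-signature theorem \cite[Proposition~6.15]{AS} read
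\begin{equation}\label{eq:traces}
\chi(F)=5+t,\qquad \sum_C C\cdot C=3-t,
\end{equation}
where $C$ runs over the fixed surfaces. If there are none, then $t=3$ and $\chi(F)=8$, and the $(-1)$-eigenspace has dimension $(19-3)/2=8$. All three assertions follow.

Otherwise \eqref{eq:traces} gives $\sum_C(\chi(C)+C\cdot C)=8$. By the adjunction inequality, at least four of the fixed surfaces are null-homologous spheres. Let $C$ be one of them. Identify an invariant tubular neighborhood of $C$ with its normal bundle, a complex line bundle on which $f$ acts as $-1$. The pullback of this bundle to the neighborhood has an equivariant tautological section that vanishes only on $C$. Use this section to glue it to the trivial equivariant bundle on $M\smallsetminus C$. We obtain a line bundle $E$ with $c_1(E)=[C]=0$, and an involution of $E$ covering $f$ that is $-1$ over $C$ and $+1$ over $F\smallsetminus C$.

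Since $E$ is trivial and $M$ is simply connected, this involution can be written as $(x,z)\mapsto(f(x),e^{\theta(x)}z)$ with $\theta\colon M\to\Cb$ continuous. The function $\theta+\theta\circ f$ takes values in $2\pi i\Zb$, so it is constant. Hence $\theta$ is constant on $F$, contradicting the fact that $e^\theta$ takes both values $\pm1$ there.
\end{proof}

\subsection{Anti-invariant classes}

\begin{proposition}[{\bf Divisibility by four}]\label{prop:parity}
If $v\in\LL$ and $f_*v=-v$, then $v\cdot v\equiv0\pmod4$.
\end{proposition}

\begin{proof}
Let $L$ be a Hermitian line bundle with $c_1(L)=v$, equipped with a unitary connection whose curvature is harmonic. Then $L$ and $f^*\bar L$ have the same curvature. As $M$ is simply connected, they are isomorphic as bundles with connection. In other words, $f$ lifts to an antiunitary map $\tau\colon L\to L$ that preserves the connection. Its square is parallel, hence a constant. Over a fixed point of $f$ the map $\tau$ has the form $z\mapsto a\bar z$ with $|a|=1$, so $\tau^2=1$.

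The half-spinor bundles $S^\pm$ carry a parallel antilinear map $j$ with $j^2=-1$, which commutes with Clifford multiplication and with $\hat f$. Since $\hat f^2=1$, the map $(j\hat f)\otimes\tau$ acts on the sections of $S^\pm\otimes L$ antilinearly and with square $-1$. It commutes with the twisted Dirac operator $D_L$. The kernel and cokernel of $D_L$ are therefore quaternionic vector spaces, and the complex index of $D_L$ is even. By the index theorem \cite{AS}, this index is
\[
\tfrac12\,v\cdot v-\tfrac18\operatorname{sign}(M)=\tfrac12\,v\cdot v+2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Let $P$ be a $G$-invariant positive $3$-plane. The generator of $G$ acts on $P$ either as a half-turn or as the identity. In the first case both irreducible representations of $G$ occur in $P$, so $\Lbf_G=0$. In the second case $\Lbf_G$ is the $(-1)$-eigenlattice of the generator, and if $G$ lifts to $\Diff(M)$ then this lattice has no roots by Proposition~\ref{prop:parity}. In both cases $G$ fixes a nonzero vector of $P\subset\Lbf_G^\perp$, so the converse follows from Theorem~\ref{thm:main}.
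\end{proof}

\begin{remark}
We did not need to identify the $(-1)$-eigenlattice $\Lbf$ of $f$, but its description in \cite[\S4.5]{FL} now follows quickly. By Proposition~\ref{prop:parity}, halving the form on $\Lbf$ gives an even integral lattice, so $\frac12\Lbf\subset\Lbf^\vee$. Since $\LL$ is unimodular, $\Lbf^\vee$ is the projection $\frac12(1-f_*)\LL$, which lies in $\frac12\Lbf$. The halved lattice is thus even, unimodular and negative definite of rank $8$, and so $\Lbf\cong\Ebf_8(-2)$.
\end{remark}

\begin{thebibliography}{KMT}
\small
\bibitem[AB]{AB} M.~F. Atiyah and R. Bott, A Lefschetz fixed point formula for elliptic complexes II, \emph{Ann. of Math.} 88 (1968), 451--491.
\bibitem[AS]{AS} M.~F. Atiyah and I.~M. Singer, The index of elliptic operators III, \emph{Ann. of Math.} 87 (1968), 546--604.
\bibitem[Ba]{Ba} D. Baraglia, Cyclic group actions on K3 surfaces and almost complex structures, arXiv:2611.22154.
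\bibitem[BH]{BH} D. Baraglia and P. Hekmati, New invariants of involutions from Seiberg--Witten Floer theory, arXiv:2403.00203.
\bibitem[BK]{BK} D. Baraglia and H. Konno, A note on the Nielsen realization problem for K3 surfaces, \emph{Proc. Amer. Math. Soc.} 151 (2023), 4079--4087.
\bibitem[Bo]{Bo} C. Borcea, Diffeomorphisms of a K3 surface, \emph{Math. Ann.} 275 (1986), 1--4.
\bibitem[Br]{Br} J. Bryan, Seiberg--Witten theory and $\Zb/2^p$ actions on spin $4$-manifolds, \emph{Math. Res. Lett.} 5 (1998), 165--183.
\bibitem[Bu1]{Bu1} N. Buchdahl, On compact K\"ahler surfaces, \emph{Ann. Inst. Fourier} 49 (1999), 287--302.
\bibitem[Bu2]{Bu2} N. Buchdahl, Compact K\"ahler surfaces with trivial canonical bundle, \emph{Ann. Global Anal. Geom.} 23 (2003), 189--204.
\bibitem[CK]{CK} W. Chen and S. Kwasik, Symmetries and exotic smooth structures on a K3 surface, \emph{J. Topol.} 1 (2008), 923--962; arXiv:0709.1710.
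\bibitem[DP]{DP} J.-P. Demailly and M. P\u{a}un, Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold, \emph{Ann. of Math.} 159 (2004), 1247--1274.
\bibitem[Do]{Do} S.~K. Donaldson, Polynomial invariants for smooth four-manifolds, \emph{Topology} 29 (1990), 257--315.
\bibitem[Ed]{Ed} A.~L. Edmonds, Aspects of group actions on four-manifolds, \emph{Topology Appl.} 31 (1989), 109--124.
\bibitem[FL]{FL} B. Farb and E. Looijenga, The Nielsen realization problem for K3 surfaces, \emph{J. Differential Geom.} 127 (2024); arXiv:2104.08187, whose numbering we follow.
\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek and G.~K. Sankaran, Abelianisation of orthogonal groups and the fundamental group of modular varieties, \emph{J. Algebra} 322 (2009), 463--478.
\bibitem[Hi]{Hi} N. Hitchin, Compact four-dimensional Einstein manifolds, \emph{J. Differential Geom.} 9 (1974), 435--441.
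\bibitem[Hu1]{Hu1} D. Huybrechts, A global Torelli theorem for hyperk\"ahler manifolds (after Verbitsky), S\'eminaire Bourbaki, arXiv:1106.5573.
\bibitem[Hu2]{Hu2} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.
\bibitem[Ka]{Ka} Y. Kato, Nonsmoothable actions of $\Zb_2\times\Zb_2$ on spin four-manifolds, arXiv:1708.08030.
\bibitem[Kn]{Kn} M. Kneser, Erzeugung ganzzahliger orthogonaler Gruppen durch Spiegelungen, \emph{Math. Ann.} 255 (1981), 453--462.
\bibitem[KMT]{KMT} H. Konno, J. Miyazawa and M. Taniguchi, Involutions, links, and Floer cohomologies, arXiv:2304.01115.
\bibitem[KM]{KM} P.~B. Kronheimer and T.~S. Mrowka, Gauge theory for embedded surfaces I, \emph{Topology} 32 (1993), 773--826.
\bibitem[Ku]{Ku} M. Kuranishi, New proof for the existence of locally complete families of complex structures, in \emph{Proc. Conf. Complex Analysis (Minneapolis, 1964)}, Springer, 1965, 142--154.
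\bibitem[La]{La} A. Lamari, Le c\^one k\"ahl\'erien d'une surface, \emph{J. Math. Pures Appl.} 78 (1999), 249--263.
\bibitem[Lo1]{Lo1} E. Looijenga, A Torelli theorem for K\"ahler--Einstein K3 surfaces, in \emph{Geometry Symposium, Utrecht 1980}, Springer, 1981, 107--112.
\bibitem[Lo2]{Lo2} E. Looijenga, Teichm\"uller spaces and Torelli theorems for hyperk\"ahler manifolds, \emph{Math. Z.} 298 (2021); arXiv:1912.02550.
\bibitem[Ma]{Ma} T. Matumoto, On diffeomorphisms of a K3 surface, in \emph{Algebraic and topological theories (Kinosaki, 1984)}, Kinokuniya, 1986, 616--621.
\bibitem[SD]{SD} B. Saint-Donat, Projective models of K3 surfaces, \emph{Amer. J. Math.} 96 (1974), 602--639.
\bibitem[Ve]{Ve} M. Verbitsky, Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds, \emph{Duke Math. J.} 162 (2013), 2929--2986.
\bibitem[Ya]{Ya} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I, \emph{Comm. Pure Appl. Math.} 31 (1978), 339--411.
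\end{thebibliography}

\end{document}
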